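\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{defin}{}
\newenvironment{theorem}{\begin{defin}\it {\bf Theorem:}}{\end{defin}}
\newenvironment{lemma}{\begin{defin}\it {\bf Lemma:}}{\end{defin}}
\newenvironment{corollary}{\begin{defin}\it {\bf Corollary:}}{\end{defin}}
\newenvironment{remark}{\begin{defin}\rm {\bf Remark:}}{\end{defin}}
\newenvironment{proof}{{\it Proof}:}{{\hfill $\bullet$ \bigskip}}
\newenvironment{items}{\begin{list}{}
{\labelwidth18pt \leftmargin18pt \topsep3pt \itemsep1pt \parsep0pt}}
{\end{list}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\IMG}{{\rm IMG}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title{Finite $L$-presentations for the \\
iterated monodromy groups of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the iterated monodromy group of every post-critically finite
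rational map has a finite $L$-presentation with a single endomorphism, and we
describe an algorithm which determines such a presentation from a generating
automaton. The same holds for a class of contracting groups which includes all
finitely generated, contracting, self-replicating branch groups. In particular,
the nilpotent quotients of all these groups can be computed from their automata.
\end{abstract}

\section{Introduction}

A rational map $f$ is post-critically finite if the forward orbits of its
critical values form a finite set $P_f$. The fundamental group of
$S^2 \setminus P_f$ then acts on the tree of iterated preimages of a base point.
The image of this action is the iterated monodromy group $\IMG(f)$, see
\cite{Nek05}. It is generated by a finite automaton, but it is not finitely
presented unless it is virtually abelian. Bartholdi, Grigorchuk and Nekrashevych
\cite{BGN03} asked what the presentations of these groups look like.

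A language for an answer is due to Lysenok \cite{Lys85} and Bartholdi
\cite{Bar03}. A finite $L$-presentation
$\langle S \mid Q \mid \Phi \mid R \rangle$ consists of a finite set $S$, two
finite subsets $Q$ and $R$ of the free group on $S$, and a finite set $\Phi$ of
endomorphisms of this free group. Its relators are the elements of $Q$ and the
images of $R$ under the monoid generated by $\Phi$. It is ascending if $Q$ is
empty. Eick and Hartung \cite{EH07} showed how to compute nilpotent quotients
from a finite $L$-presentation. To apply their algorithm to a self-similar
group, one first has to find such a presentation.

Finite $L$-presentations exist for finitely generated contracting regular branch
groups \cite{Bar03}. Hlushchanka and Meyer \cite{HM18} used this for a particular
non-polynomial rational map. However, many iterated monodromy groups are not
branch groups; the Basilica group $\IMG(z^2-1)$ is an example. Bartholdi and
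Nekrashevych \cite{BN08} obtained $L$-presentations for all post-critically
finite quadratic polynomials from an explicit description of their automata.
Here we treat all post-critically finite rational maps.

\begin{theorem} \label{mainA}
Let $f$ be a post-critically finite rational map of degree at least $2$, or a
Thurston map with hyperbolic orbifold and without Levy cycles. Then $\IMG(f)$ has
a finite $L$-presentation with a single endomorphism. There is an algorithm which
computes such a presentation from a finite automaton generating $\IMG(f)$.
\end{theorem}

Our method also yields a purely group theoretic result. Its condition on orbits
holds in every branch group.

\begin{theorem} \label{mainB}
Let $G$ be a finitely generated, contracting, self-replicating group. Suppose
that the rigid stabiliser of the first level has a bounded number of orbits on
the levels of the tree. Then the conclusions of Theorem \ref{mainA} hold for $G$.
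\end{theorem}

In Section \ref{pres} we construct an $L$-presentation from a finitely generated
branching subgroup with virtually nilpotent quotient. The idea of moving
relations down the tree by a substitution is that of \cite{Lys85, Bar03, BN08}.
Our branching subgroup may have infinite index, and we use a fibre product to
deal with this. Sections \ref{branchI} and \ref{branchII} prove that the required
subgroup exists. Section \ref{algo} contains the algorithm and some applications.

\section{More about self-similar groups}
\label{prelim}

In this section we fix our notation; see \cite{Nek05} for background. Let $X$ be
an alphabet with $d \geq 2$ letters, $X^*$ the tree of finite words and $\Omega$
the compact space of infinite words. We write $v \prec \xi$ if $v$ is a prefix of
$\xi$, and $\Omega_v = \{ \xi \mid v \prec \xi \}$. Groups act from the right.

The {\em sections} $g|_v$ of a tree automorphism $g$ are defined by
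$(vw)^g = v^g w^{g|_v}$. A group $G$ of tree automorphisms is {\em self-similar}
if it contains the sections of its elements. This yields the {\em recursion}
$G \ra G \wr \Sym(X)$. Let $G_v$ be the stabiliser of $v$ and let
\[ \varphi_v : G_v \ra G : g \mapsto g|_v, \qquad N_v = \ker \varphi_v. \]
Thus $N_v$ is the pointwise stabiliser of $\Omega_v$. The group $G$ is
{\em self-replicating} if it is transitive on $X$ and $\varphi_x$ is surjective
for $x \in X$. In this case, for all $u,v \in X^n$ and $g \in G$ there is an
$h \in G$ with $u^h = v$ and $h|_u = g$. {\em Throughout, $G$ is a finitely
generated self-replicating group.}

We denote by $g * v$ the automorphism which fixes $v$, has section $g$ at $v$ and
is trivial outside $\Omega_v$. For $v \in X^n$ let
\[ K_n = \{ g \in G \mid g * v \in G \}. \]
This is a normal subgroup of $G$ which does not depend on $v$, and
$K_{n+1} \leq K_n$. The {\em rigid stabiliser} of the first level is
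$\prod_{x \in X} K_1 * x$. We call $K$ a {\em tame branching subgroup} of $G$ if
$K$ is a finitely generated normal subgroup, $K * x \leq K$ for all $x \in X$,
and $G/K$ is virtually nilpotent. We allow $K = 1$.

The group $G$ is {\em contracting} if it has a finite subset which contains all
sufficiently deep sections of each element. The same definition applies to a
group with a recursion whose action is not faithful. A contracting group $G$ has
a finite generating set $S$ which contains $1$, is closed under inverses and
sections, and satisfies
\begin{equation} \label{adm}
(st)|_v \in S \mbox{ for all } s,t \in S \mbox{ and } v \in X^{n_0}
\end{equation}
for some $n_0 \geq 1$. Let $F$ be the free group on $S$ with the induced
recursion $F \ra F \wr \Sym(X)$. For $\ell \geq 3$ let $\Gamma_\ell$ be the
quotient of $F$ by the words of length at most $\ell$ which are trivial in $G$.
The next lemma is standard.

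\begin{lemma} \label{cover}
The recursion descends to $\Gamma_\ell$. In $\Gamma_\ell$ and in $G$, the sections
on level $n_0$ of an element of length $m$ have length at most
$\lceil m/2 \rceil$. If a word of length $m \geq 1$ is trivial in $G$, then its
sections on level $n_0 \lceil \log_2 m \rceil$ are trivial in $\Gamma_\ell$.
\end{lemma}

\begin{proof}
The relators of $\Gamma_\ell$ fix $X$ and their sections are again relators. The
second claim follows from (\ref{adm}), since this is expressed by relations of
length $3$. Iterating it reduces all sections to length at most $1$, and the last
claim follows.
\end{proof}

\section{Constructing $L$-presentations}
\label{pres}

In this section $G$ is contracting, and $S$ and $F$ are as above. We fix a letter
$x_0 \in X$. We first describe a finite set of data and then read off an
$L$-presentation from it.

The data consist of an integer $\ell \geq 3$, a finite set $T$ of new letters, a
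retraction $\partial : E \ra F$ of the free group $E$ on $S \cup T$, and an
endomorphism $\Sigma$ of $E$ which maps $F$ into $F$ and $\langle T \rangle$ into
$\langle T \rangle$. We write
\[ \Gamma = \Gamma_\ell, \qquad A = F / \langle \partial(T) \rangle^F. \]
For $y \in E$ let $\ol{y}$ be the image of $\partial(y)$ in $\Gamma$. Let
$\Psi : E \ra \Gamma \wr \Sym(X)$ be the map $y \mapsto \ol{y}$ followed by the
recursion. We also use $g * x$ for the element of $\Gamma^X$ with entry $g$ at
$x$ and trivial entries elsewhere. The data form a {\em branching system} if
\begin{items}
\item[a)] $A$ is virtually nilpotent and the relators of $\Gamma$ are trivial in
$A$,
\item[b)] $\ol{T}$ generates a normal subgroup of $\Gamma$,
\item[c)] for $s \in S$, the element $\ol{\Sigma(s)}$ fixes $x_0$ and has section
$\ol{s}$ at $x_0$,
\item[d)] $\Psi(\Sigma(z)) = \ol{z} * x_0$ for $z \in T$, and
\item[e)] the kernel of the induced map $\Gamma \ra A \wr \Sym(X)$ is the normal
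closure of $\ol{\Sigma(T)}$.
\end{items}

\begin{lemma} \label{exist}
If $G$ has a tame branching subgroup $K$, then it has a branching system in which
$\partial(T)$ represents a generating set of $K$.
\end{lemma}

\begin{proof}
Choose $T$ and $\partial$ so that $\partial(T)$ represents a generating set of
$K$ and includes a finite set of defining relators for $G/K$. Then $A = G/K$, and
a) holds for every $\ell$. As $G$ is self-replicating and $K * x_0 \leq K$, we
can choose $\Sigma$ so that the equations in c) and d) hold in $G$.

The kernel of $G \ra A \wr \Sym(X)$ is $\prod_x K * x$, which is the normal
closure of $K * x_0$. The image of this map is finitely generated and virtually
nilpotent, and hence finitely presented. So the kernel of $F \ra A \wr \Sym(X)$
is the normal closure of finitely many words, and each of them is equal in $G$ to
a product of conjugates of elements of $\partial\Sigma(T)^{\pm 1}$. Thus b)--e)
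follow from finitely many relations of $G$, and they hold for large $\ell$.
\end{proof}

We use the Asymmetric 1-2-3 Theorem of Bridson, Howie, Miller and Short.

\begin{theorem} \label{fibre} {\rm (See \cite{BHMS13}, Theorem B and Section 2)}
Let $H_1 \ra A$ and $H_2 \ra A$ be epimorphisms, where $H_1$ and $H_2$ are
finitely presented, $A$ is of type $F_3$, and one of the two kernels is finitely
generated. Then the fibre product is finitely presented. A presentation, together
with its embedding in $H_1 \times H_2$, can be computed from finite presentations
of the three groups, the two maps, and finitely many identity sequences which
generate $\pi_2$ of the presentation of $A$ as a module.
\end{theorem}

Now fix a branching system and define
\[ Q = \{ z^{-1} \partial(z) \mid z \in T \}, \qquad
   Y = \langle Q \rangle^E = \ker \partial, \]
\[ Z = \langle T \rangle^E, \qquad D = \{ y \in Z \mid \ol{y} = 1 \}. \]
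Identify $E/Z$ with $F$. The map $E \ra \Gamma \times F : y \mapsto (\ol{y}, yZ)$
has kernel $D$, and its image is the fibre product of $\Gamma \ra A$ and
$F \ra A$. The kernel of $\Gamma \ra A$ is finitely generated by b), and $A$ is
of type $F_3$ by a). Hence Theorem \ref{fibre} yields a finite set $R_0$ with
$D = \langle R_0 \rangle^E$.

Let $H$ be the stabiliser of $x_0$ in $F$ and let $U$ be a finite generating set
of $H$. With sections computed in $F$, we put
\[ R_1 = \{ (\Sigma(z)^h)^{-1} \, \Sigma(z^{h|_{x_0}}) \mid z \in T, h \in U \},
   \qquad R = R_0 \cup R_1. \]

\begin{theorem} \label{lpres}
$G = \langle S \cup T \mid Q \mid \{\Sigma\} \mid R \rangle$. Moreover, every
relation of length $m \geq 1$ in the generators $S$ follows from $Q$ and the sets
$\Sigma^j(R)$ with $j \leq n_0 \lceil \log_2 m \rceil$.
\end{theorem}

\begin{proof}
Let $V_n$ be the normal closure in $E$ of $R, \Sigma(R), \ldots, \Sigma^n(R)$.
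Then $D \leq V_n \leq Z$ and $\Sigma(V_n) \leq V_{n+1}$. We proceed in four
steps.
\medskip

Step 1: The group $Z$ is generated by the elements $z^w$ with $z \in T$ and
$w \in F$. Hence c) and d) imply
\begin{equation} \label{lift}
\Psi(\Sigma(y)) = \ol{y} * x_0 \mbox{ for all } y \in Z.
\end{equation}
So $\Sigma(D)$ and $R_1$ lie in $\ker \Psi$. Further, if $y \in Z$ is trivial in
$G$, then so is $\Sigma(y)$. Thus all relators of the $L$-presentation hold in
$G$.
\medskip

Step 2: The kernel of $E \ra \Gamma$ contains $Y$. By a) it lies in $YZ$, which
is the kernel of $E \ra A$. Hence it equals $YD$. Since
$Y \cap Z \leq D \leq V_n$, we also have
\begin{equation} \label{meet}
YV_n \cap Z = (Y \cap Z) V_n = V_n.
\end{equation}

Step 3: Let $W$ be the normal closure of $Y$, $D$, $\Sigma(D)$ and $R_1$. Then
$W \leq YV_1$ and $W \leq \ker \Psi$. For $h \in U$ consider the homomorphisms
$Z \ra E/W$ given by $y \mapsto \Sigma(y)^h$ and $y \mapsto \Sigma(y^{h|_{x_0}})$.
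They agree on $T$ and are trivial on $D$. As $Z = \langle T \rangle D$ by b),
they are equal. Thus $H$ normalises $\Sigma(Z)W/W$. Since $E = YF$, so does the
whole stabiliser of $x_0$ in $E$.

For $x \in X$ choose $t_x \in F$ mapping $x_0$ to $x$. The conjugates of
$\Sigma(Z)W/W$ are the groups $\Sigma(Z)^{t_x}W/W$. They fix $X$ and therefore
normalise each other. So their product is normal. By e) and Step 2, every element
$r$ of the kernel of $E \ra A \wr \Sym(X)$ can now be written as
\begin{equation} \label{prod}
r \equiv \prod_{x \in X} \Sigma(y_x)^{t_x} \bmod W \quad
\mbox{ with } y_x \in Z.
\end{equation}

Step 4: Let $E_n$ be the normal subgroup of those $r \in E$ which are trivial in
$G$ and for which all sections of $\ol{r}$ on level $n$ are trivial in $\Gamma$.
By Lemma \ref{cover} it suffices to prove $E_n \leq YV_n$ for all $n$. The case
$n = 0$ is Step 2.

Let $n \geq 1$ and $r \in E_n$. The sections of $\partial(r)$ on the first level
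lie in $E_{n-1}$. By induction they lie in $YZ$ and hence are trivial in $A$.
Thus (\ref{prod}) applies to $r$. Applying $\Psi$ and using (\ref{lift}), we find
that $\ol{y_x}$ is conjugate to $\ol{r}|_x$. So $y_x \in E_{n-1} \cap Z$.
Induction and (\ref{meet}) give $y_x \in V_{n-1}$. Hence $\Sigma(y_x) \in V_n$
and $r \in YV_n$.
\end{proof}

\section{Finding branching subgroups I}
\label{branchI}

In this section we give a criterion for the existence of a tame branching
subgroup. Contraction is only used in the last lemma.

For $M \leq G$ we write $M|_v = \varphi_v(M \cap G_v)$, so that
$(M|_v)|_w = M|_{vw}$. We call $M$ {\em almost normal} if its normaliser has
finite index in $G$. We call $M$ {\em open at} $\eta \in \Omega$ if the closure
of the orbit $\eta^M$ is open. This holds if and only if $M|_v$ is
level-transitive for some $v \prec \eta$, and then it is so for all longer
prefixes. We say that $G$ {\em separates points} if for all $\xi \neq \eta$ there
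is a $u \prec \xi$ such that $N_u$ is open at $\eta$. Finally, let
\[ \Lambda = \langle N_v \mid v \in X^* \rangle \unlhd G. \]
From $\varphi_v^{-1}(N_w) = N_{vw}$ we obtain
$\varphi_v^{-1}(\Lambda) \leq \Lambda$ and $\Lambda \leq \Lambda|_v$.

\begin{theorem} \label{crit}
If $G$ separates points and $[G:\Lambda]$ is finite, then $G$ has a tame
branching subgroup.
\end{theorem}

The proof needs three lemmas.

\begin{lemma} \label{index}
Let $I \leq G$ have finite index and let $\eta \in \Omega$. For all sufficiently
long $v \prec \eta$, the group $I|_v$ is level-transitive and contains $\Lambda$.
\end{lemma}

\begin{proof}
For every subgroup $J$ of finite index and every $w$ we have
\[ [G : J|_w] = [G_w : (J \cap G_w)N_w] \leq [G_w : J \cap G_w] \leq [G:J]. \]
So $[G : I|_v]$ is eventually constant along $\eta$. If $v$ is long, $J = I|_v$
and $vw \prec \eta$, then both inequalities are equalities. This means that
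$N_w \leq J$ and that $J$ is transitive on the level of $w$. Hence $J$ contains
$N_u$ for all $u$.
\end{proof}

\begin{lemma} \label{open}
Let $[G:\Lambda]$ be finite.
\begin{items}
\item[a)] If $M$ is almost normal and open at $\eta$, then $\Lambda \leq M|_v$
for all sufficiently long $v \prec \eta$.
\item[b)] The derived subgroup $\Lambda'$ is open at every point.
\end{items}
\end{lemma}

\begin{proof}
a) Passing to sections and using Lemma \ref{index}, we may assume that $M$ is
level-transitive and normalised by $\Lambda$. For $w \prec \eta$ the group $MN_w$
then contains all $N_u$ with $|u| = |w|$. These groups form an ascending chain
and $\Lambda$ is finitely generated. So $\Lambda \leq MN_w$ for long $w$, and
then $\Lambda \leq \Lambda|_w \leq (MN_w)|_w = M|_w$.

b) Given $\eta$, choose $v \prec \eta$ with $\Lambda|_v$ level-transitive. Let
$g \in N_{vw}$ for some $w$ and choose $h \in \Lambda$ with
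$\eta^h \in \Omega_{vw}$. Then $\eta^g = \eta^{hg^{-1}h^{-1}g}$ lies in
$\eta^{\Lambda'}$, so $g$ preserves this orbit. The groups $N_{vw}$ generate
$\varphi_v^{-1}(\Lambda)$, which has finite index and is therefore open at
$\eta$. Hence $\Lambda'$ is open at $\eta$.
\end{proof}

The next proof adapts a commutator argument from the theory of subdirect
products, see \cite{BM09, BHMS13}. We write $\gamma_c$ for the terms of the lower
central series.

\begin{lemma} \label{nilp}
Under the hypotheses of Theorem \ref{crit}, every $G/K_n$ is virtually nilpotent.
\end{lemma}

\begin{proof}
Let $n \geq 1$ and $v \in X^n$. We apply Lemma \ref{open} a) to the pairs in the
compact set $(\Omega \setminus \Omega_v) \times \Omega_v$. This gives a level
$m \geq n$ such that $\Lambda \leq N_u|_w$ whenever $u,w \in X^m$, the vertex $w$
is below $v$, and $u$ is not. Let $(u_1,w_1), \ldots, (u_c,w_c)$ be all these
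pairs. Let $H$ be the stabiliser of level $m$ and put $H_u = H \cap N_u \unlhd H$.
As $\varphi_{w_i}(H_{u_i})$ has finite index in $G$, the group $H_{u_i}H_{w_i}$
has finite index in $H$. So the intersection $P$ of these $c$ groups has finite
index, and
\[ \gamma_c(P) \leq [H_{u_1}H_{w_1}, \ldots, H_{u_c}H_{w_c}]
   = \prod [H_{y_1}, \ldots, H_{y_c}], \]
where the product runs over all choices $y_i \in \{u_i,w_i\}$.

Each factor lies in $\bigcap_i H_{y_i}$. If every vertex $u$ not below $v$ occurs
among the $y_i$, then the factor lies in $K_n * v$. If some such $u$ does not
occur, then every $w$ below $v$ occurs, and the factor lies in $N_v$. Hence
$\gamma_c(P|_v) \leq K_n$, and $P|_v$ has finite index in $G$.
\end{proof}

{\it Proof of Theorem \ref{crit}}:
For $M \unlhd G$ the group $M|_v$ depends only on $|v|$. Let $\delta(M)$ be the
least level on which $M|_v$ contains $\Lambda$, or $\infty$ if there is none. The
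inclusion then holds on all deeper levels. By Lemma \ref{open},
$\delta(\Lambda')$ is finite. Since $(M|_v)' \leq M'|_v$, we have
$\delta(M') \leq \delta(M) + \delta(\Lambda')$. The $j$-th derived subgroup of a
group $P$ lies in $\gamma_{2^j}(P)$. Thus for each $P \unlhd G$ of finite index
\begin{equation} \label{log}
\delta(\gamma_c(P)) \leq \delta(P) + \lceil \log_2 c \rceil \, \delta(\Lambda')
< \infty.
\end{equation}
If $v \in X^n$, $k \in K_n$ and $g \in G_v$, then $[k * v, g] = [k, g|_v] * v$.
So for $M \unlhd G$
\begin{equation} \label{comm}
[K_n,\Lambda] * v \leq M \quad \mbox{ if } v \in X^n \mbox{ and }
n \geq \delta(M).
\end{equation}

By Lemma \ref{nilp} and (\ref{log}), the number $n_1 = \delta(K_1)$ is finite.
Now (\ref{comm}) with $M = K_1$ shows $[K_n,\Lambda] \leq K_{n+1}$ for
$n \geq n_1$. Choose $P \unlhd G$ of finite index and $c$ with $P \leq \Lambda$
and $\gamma_c(P) \leq K_{n_1}$. By induction,
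\[ \gamma_{c+n+1}(P) \leq [K_n,\Lambda] \quad \mbox{ for all } n \geq n_1. \]
By (\ref{log}) we can therefore fix an $n > n_1$ for which $M = [K_n,\Lambda]$
satisfies $\delta(M) \leq n$. Then $G/M$ is virtually nilpotent, and (\ref{comm})
gives $M * v \leq M$ for all $v \in X^n$. Hence $M$ lies in $K = \bigcap_j K_j$,
and $G/K$ is virtually nilpotent. The equation $(g * x) * v = g * (vx)$ shows
that $K * x \leq K$.

It remains to prove that $K$ is finitely generated. As $\delta(K) \leq n$ and
$\Lambda$ is finitely generated, there is a finitely generated $J \leq K$ with
$\Lambda \leq J|_v$ for all $v \in X^n$. As $G/M$ is finitely presented, $M$ is
generated by the $\Lambda$-conjugates of a finite set $C$. So the subgroup of $K$
generated by $J$ and the sets $C * v$ contains $M^* = \prod_{v \in X^n} M * v$.
Finally, $G/M^*$ embeds in $(G/M) \wr \Sym(X^n)$ and is thus virtually nilpotent.
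Hence $K/M^*$ is finitely generated, and so is $K$.
\hfill $\bullet$ \bigskip

\begin{lemma} \label{rigid}
A group as in Theorem \ref{mainB} satisfies the hypotheses of Theorem \ref{crit}.
\end{lemma}

\begin{proof}
The group $K_1$ has finitely many orbit closures on $\Omega$ and so is open at
every point. If $wx \prec \xi$ and $wy \prec \eta$ for distinct letters $x,y$,
then $N_{wx}|_{wy} = N_x|_y \geq K_1$. Hence $G$ separates points.

The group $\Lambda$ contains the rigid stabiliser of the first level. So there is
a $c$ with $[G : G_v\Lambda] \leq c$ for all $v$. Let $\beta(m)$ be the size of
the ball of radius $m$ in $G/\Lambda$ with respect to $S$. Choose $j$ with
$2^j > 2c+1$ and a vertex $v$ on level $jn_0$. There is a right transversal of
$G_v$ in $G$ whose elements have the form $lt$, where $l \in \Lambda$ and $t$
takes at most $c$ values. Let $b$ bound their lengths. An element of length at
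most $m$ has the form $hlt$ with $h \in G_v$ of length at most $m+b$. As
$\varphi_v^{-1}(\Lambda) \leq \Lambda$, the coset $h|_v\Lambda$ determines
$h\Lambda$. Lemma \ref{cover} now yields
\[ \beta(m) \leq c \, \beta( 2^{-j}(m+b) + 1 ). \]
For $m = (2c+1)(k+1)$ and large $k$ this gives $\beta(m) \leq c\beta(k)$. If
$G/\Lambda$ were infinite, then its ball of radius $m$ would contain $c+1$
disjoint balls of radius $k$, centred along a geodesic. Hence $G/\Lambda$ is
finite.
\end{proof}

\section{Finding branching subgroups II}
\label{branchII}

We now verify the hypotheses of Theorem \ref{crit} for iterated monodromy groups.
Our main tool is the Riemann--Hurwitz formula for orbifolds. Pakovich
\cite{Pak18} uses it in a related way for fibre products of rational maps.

\subsection{Iterated monodromy groups}

We refer to \cite{Nek05}, Chapters 5 and 6, for the following facts. A
{\em Thurston map} is an orientation-preserving branched covering
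$f : S^2 \ra S^2$ of degree $d \geq 2$ with finite post-critical set
$P_f = \{p_1, \ldots, p_q\}$. For $p \in S^2$ let $\nu(p)$ be the least common
multiple, possibly $\infty$, of the local degrees of all iterates $f^n$ at the
points of $f^{-n}(p)$. The orbifold group of $f$ and its Euler characteristic are
\[ \Pi = \langle a_1, \ldots, a_q \mid a_1 \cdots a_q, \;
   a_i^{\nu(p_i)} \mbox{ for } \nu(p_i) < \infty \rangle, \qquad
   \chi = 2 - \sum_{i=1}^q \Big( 1 - \frac{1}{\nu(p_i)} \Big), \]
where $a_i$ is a loop around $p_i$. One always has $\chi \leq 0$, and the
orbifold is {\em hyperbolic} if $\chi < 0$.

Let $G = \IMG(f)$ with a standard action on $X^*$. The map $f^n$ identifies
$\pi_1(S^2 \setminus f^{-n}(P_f))$ with the stabiliser of $v \in X^n$ in
$\pi_1(S^2 \setminus P_f)$, and the section at $v$ is induced by the inclusion of
these spaces. In particular, $G$ is self-replicating. The cycles of $a_i$ on
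$X^n$ correspond to the points $p \in f^{-n}(p_i)$. The length $l$ of a cycle is
the local degree of $f^n$ at $p$, and the sections of $a_i^l$ on this cycle are
loops around $p$. It follows that $a_i$ has order $\nu(p_i)$ in $G$, that $G$ is
a quotient of $\Pi$, and that the recursion is defined on $\Pi$.

If $f$ is rational, then $G$ is contracting by \cite{Nek05}, Theorem 6.4.4. If in
addition $\chi = 0$, then $\Pi$ is virtually abelian and $K = 1$ is a tame
branching subgroup of $G$. Rational maps have no Levy cycles. So the remaining
maps in Theorem \ref{mainA} are covered by the following result of Bartholdi and
Dudko.

\begin{theorem} {\rm (See \cite{BD18}, Theorem A)}
If a Thurston map has $\chi < 0$ and no Levy cycle, then the recursion on $\Pi$,
and hence on $G$, is contracting.
\end{theorem}

For the rest of this section we assume that $\chi < 0$ and that $\Pi$ is
contracting. An element of $G$ is {\em peripheral} if it is conjugate to a power
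of some $a_i$.

\begin{lemma} \label{periph}
Let $g \in N_v$ and $\xi \in \Omega_v$. Then $g$ is a product of peripheral
elements of $N_w$ for some $w \prec \xi$.
\end{lemma}

\begin{proof}
We first show that every element of the kernel of $\Pi \ra G$ has trivial
sections on some level. Otherwise contraction yields an element $h \neq 1$ of
this kernel with $h|_u = h$ for a non-empty word $u$. Then every power of $h$ is
its own section on arbitrarily deep levels, so $h$ has finite order. Thus $h$ is
conjugate to a power of some $a_i$. This is impossible, as $a_i$ has the same
order in $\Pi$ and in $G$.

Hence a loop representing $g$ has trivial section in $\Pi$ at some $w \prec \xi$
of length $n \geq |v|$. So it lies in the kernel of
$\pi_1(S^2 \setminus f^{-n}(P_f)) \ra \Pi$. This kernel is generated by
conjugates of powers of loops around punctures, and these represent peripheral
elements of $N_w$.
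\end{proof}

\begin{remark}
The first half of this proof also gives the known fact that $G$ is not finitely
presented. Otherwise the kernel of $\Pi \ra G$ would have trivial sections on one
fixed level, and some $G_v$ would map onto $\Pi$. But $\Pi$ has non-abelian free
subgroups, while the contracting group $G$ has none by \cite{Nek10}.
\end{remark}

\subsection{An Euler characteristic for subgroups}

For $N \leq G$ let $o_i(N)$ be the least $l \geq 1$ with $a_i^l \in N$, or
$\infty$ if there is none. For almost normal $N$ we define
\[ e(N) = 2 - q + \sum_{i=1}^q \; \mathop{\rm avg}_{g \in G} \,
   \frac{1}{o_i(N^g)}. \]
Here and below, averages and proportions over $G$ concern functions which factor
through a finite quotient of $G$, and they are taken in that quotient.

\begin{lemma} \label{euler}
Let $M$ and $N$ be almost normal.
\begin{items}
\item[a)] If $N \leq M$, then $e(N) \leq e(M)$.
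\item[b)] If $N$ has finite index, then $e(N) \leq 2/[G:N]$.
\item[c)] $e(N_v) = \chi / d^{|v|}$.
\item[d)] If $N_v \leq N \leq N_w$ for some $v$ and $w$, then the normaliser of
$N$ has index at least $d^{|v|} / (42 |\chi|)$.
\end{items}
\end{lemma}

\begin{proof}
Part a) holds since $o_i(M^g)$ divides $o_i(N^g)$. Now let $N \unlhd J$ with
$[G:J]$ finite. On a cycle $C$ of $a_i$ on the cosets $Jg$, the number $o_i(N^g)$
is constant and has the form $|C| m_C$ with $m_C \in \{1,2,\ldots,\infty\}$. Let
$\kappa$ be the genus of the branched covering of $S^2$ defined by $J$. By the
Riemann--Hurwitz formula, the total number of cycles of $a_1, \ldots, a_q$ is
$2 - 2\kappa + (q-2)[G:J]$. Summing over all these cycles, we get
\begin{equation} \label{rh}
[G:J] \, e(N) = 2 - 2\kappa - \sum_C \Big( 1 - \frac{1}{m_C} \Big).
\end{equation}
For b) take $J = N$. For c) take $J = G_v$. The covering is then $f^{|v|}$, so
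$\kappa = 0$, and $m_C = \nu(p)$ if $C$ corresponds to the point $p$. As
$P_f \subseteq f^{-|v|}(P_f)$, the right side of (\ref{rh}) is $\chi$.

For d) let $J$ be the normaliser of $N$. Parts a) and c) give
$\chi / d^{|v|} \leq e(N) < 0$. By Hurwitz's classical estimate, a negative value
of the right side of (\ref{rh}) is at most $-1/42$. This proves d).
\end{proof}

\begin{lemma} \label{finite}
$[G:\Lambda]$ is finite.
\end{lemma}

\begin{proof}
Let $m_i = o_i(\Lambda)$, so that $e(\Lambda) = 2 - \sum_i (1 - 1/m_i)$. Lemma
\ref{euler} a) and c) show that $e(\Lambda) \geq 0$. Suppose that
$e(\Lambda) = 0$. Then
\[ \sum_i \; \mathop{\rm avg}_{v \in X^n}
   \Big( \frac{1}{m_i} - \frac{1}{o_i(N_v)} \Big) = \frac{|\chi|}{d^n}. \]
All differences are non-negative. If $m_i$ is finite, then the difference is at
least $1/(2m_i)$ unless $a_i^{m_i} \in N_v$. So the proportion of vertices of
level $n$ fixed by $a_i^{m_i}$ tends to $1$, and $a_i^{m_i} = 1$. Hence
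$m_i = \nu(p_i)$ for all $i$ and $e(\Lambda) = \chi < 0$, a contradiction. Thus
$e(\Lambda) > 0$. So $G/\Lambda$ is a quotient of the group of an orbifold with
positive Euler characteristic, and such a group is finite.
\end{proof}

\subsection{Separating points}

Given an equivalence relation on $\Omega$, we write $[B]$ for the union of the
classes which meet a set $B$. We call $B$ {\em saturated} if $B = [B]$.

\begin{lemma} \label{satur}
Let $I$ be level-transitive with $\Lambda \leq I \leq G$. Consider a closed
$I$-invariant equivalence relation on $\Omega$ with infinitely many classes.
\begin{items}
\item[a)] There are finite $I$-invariant partitions $\PP$ of $\Omega$ into
saturated clopen sets with $|\PP|$ arbitrarily large.
\item[b)] Each $[\Omega_v]$ is clopen and is fixed pointwise by $N_v$.
\end{items}
\end{lemma}

\begin{proof}
a) The closure of $I$ is a profinite group which is transitive on $\Omega$ and
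preserves the relation. The stabiliser of a class is closed and has infinite
index. So it lies in open subgroups of arbitrarily large index, and their cosets
define the partitions.

b) The set $[\Omega_v]$ is closed and invariant under $I \cap G_v$. This subgroup
has finite index, so $[\Omega_v]$ is open by Lemma \ref{index}. By Lemma
\ref{periph} it suffices to prove, for all $v$, that each peripheral $h \in N_v$
fixes $[\Omega_v]$ pointwise. We may assume that $h$ is conjugate to $a_i^l$ with
$l \geq 1$. Note that $h \in I$ preserves every class in $[\Omega_v]$, since it
fixes a point of it. Suppose that $h$ moves a point of $[\Omega_v]$. Then it moves
all points of some $\Omega_u \subseteq [\Omega_v]$.

Fix $\xi \in \Omega$, a prefix $w \prec \xi$ and a partition $\PP$ as in a). Let
$J$ be the stabiliser in $I$ of the part containing $\xi$. Then $N_w \leq J$, and
Lemma \ref{euler} gives
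\[ \mathop{\rm avg}_{g \in G}
   \Big( \frac{1}{o_i(J^g)} - \frac{1}{o_i(N_w^g)} \Big)
   \leq e(J) - e(N_w) \leq \frac{2}{|\PP|} + \frac{|\chi|}{d^{|w|}}
   =: \varepsilon. \]
The difference in brackets is non-negative, and it is at least $1/(2l)$ if
$a_i^l \in J^g \setminus N_w^g$. Hence the proportion of $g \in G$ with
$h \in J^g \setminus N_w^g$ is at most $2l\varepsilon$. On the other hand, every
$g \in I$ with $\xi^g \in \Omega_u$ has this property. These elements form a
proportion $d^{-|u|}/[G:I]$ of $G$. As $\varepsilon$ can be made arbitrarily
small, this is a contradiction.
\end{proof}

\begin{lemma} \label{dich}
If $M$ is almost normal and not open at $\eta$, then $M|_v = 1$ for some
$v \prec \eta$.
\end{lemma}

\begin{proof}
Passing to sections, we may assume that $M \unlhd I$ with $I$ as in Lemma
\ref{satur}. The orbit closures of $M$ are the classes of a closed $I$-invariant
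equivalence relation. There are infinitely many, since otherwise they would be
open. For $v \in X^n$ and $g \in M$ we have $\Omega_{v^g} \subseteq [\Omega_v]$,
so $N_v \leq N_{v^g} = N_v^g$ by Lemma \ref{satur}. Thus $M$ normalises $N_v$.

All orbits of $M$ on $X^n$ have the same length $k_n$. The normaliser of $N_v$
contains $G_v$ and $M$, so its index is at most $d^n/k_n$. Lemma \ref{euler} d)
yields $k_n \leq 42|\chi|$. Hence the non-decreasing sequence $k_n$ is constant
from some level on. For $v$ on this level, $M \cap G_v$ fixes all vertices below
$v$.
\end{proof}

\begin{lemma} \label{separ}
$G$ separates points.
\end{lemma}

\begin{proof}
Write $\xi \sim \eta$ if no $N_u$ with $u \prec \xi$ is open at $\eta$. We have
to show that $\sim$ is equality. The relation is reflexive, closed and
$G$-invariant. Since $N_{wu}|_w = N_u$, it satisfies
\begin{equation} \label{prefix}
w\xi \sim w\eta \quad \mbox{ if and only if } \quad \xi \sim \eta.
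\end{equation}

Step 1: {\em $\sim$ is an equivalence relation.} Let $N_v$ with $v \prec \eta$ be
open at $\xi$. By Lemma \ref{open} a), $N_v|_u$ has finite index for some
$u \prec \xi$. Then $(N_v \cap G_u)(N_u \cap G_v)$ has finite index in
$G_u \cap G_v$. So $N_u|_v$ has finite index, and $N_u$ is open at $\eta$. This
proves symmetry.

Now let $\xi \sim \eta \sim \zeta$ and $u \prec \xi$. Lemma \ref{dich} gives
$v \prec \eta$ and $w \prec \zeta$ with $N_u|_v = N_v|_w = 1$. Then
$N_u \cap G_v \cap G_w \leq N_w$. So the orbit of $\zeta$ under $N_u$ is finite,
and $\xi \sim \zeta$.
\medskip

Step 2: {\em There are infinitely many classes.} Otherwise the classes are open,
and all points are equivalent by (\ref{prefix}). By Lemma \ref{dich} and
compactness, each $N_u$ then meets some level stabiliser trivially and so is
finite. The finitely generated group $\Lambda$ is generated by the $N_u$ on one
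level. So it is generated by a finite normal set of torsion elements, and it is
finite by Dietzmann's lemma. This contradicts Lemma \ref{finite}, as $G$ is
infinite. Hence Lemma \ref{satur} applies to $\sim$ with $I = G$.
\medskip

Step 3: {\em There is a constant $c$ with the following property. For each
partition $\PP$ as in Lemma \ref{satur} and each $B \in \PP$ there are words $w$
and $u$ with $|u| = c$ and}
\begin{equation} \label{sand}
\Omega_{wu} \subseteq B \subseteq [\Omega_w].
\end{equation}
The set $C = \bigcup_{x \in X} \Omega_x \times (\Omega \setminus [\Omega_x])$ is
compact and consists of inequivalent pairs. For $(\xi,\eta) \in C$ there are
therefore $u \prec \xi$ and $v \prec \eta$ such that $N_v|_u$ is
level-transitive. By compactness, we can always take $u$ of one fixed length $c$.

Let $\xi \in B$. There is a longest $w \prec \xi$ with $B \subseteq [\Omega_w]$,
because otherwise $B$, and hence each part of $\PP$, would be a single class. Let
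$wx \prec \xi$ and choose $\eta \in B \setminus [\Omega_{wx}]$. Replacing $\eta$
by an equivalent point, we may write $\xi = w\xi'$ and $\eta = w\eta'$. Then
$(\xi',\eta') \in C$ by (\ref{prefix}). So there are $u \prec \xi'$ of length $c$
and $v \prec \eta'$ such that $N_{wv}|_{wu} = N_v|_u$ is level-transitive. The
group $N_{wv}$ fixes $\eta$ and hence preserves the closed set $B$. As
$\xi \in B$, this gives $\Omega_{wu} \subseteq B$.
\medskip

Step 4: Suppose that $\sim$ is not equality. By (\ref{prefix}), for every
$j \geq 0$ there are equivalent points whose longest common prefix has length
$j$. The closure of $G$ is transitive on $\Omega$, so every point belongs to such
a pair. Thus every class meets at least $n+1$ of the sets $\Omega_v$ with
$v \in X^n$, for each $n$.

Take $\PP$, $B$, $w$ and $u$ as in (\ref{sand}) and put $n = |w|$. By invariance,
every part of $\PP$ is a union of sets $\Omega_v$ with $v \in X^{n+c}$. It
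contains a class and hence at least $n+1$ of these sets. The pointwise stabiliser
$N$ of $B$ satisfies $N_w \leq N \leq N_{wu}$ by (\ref{sand}) and Lemma
\ref{satur}, and its normaliser has index at most $|\PP|$. Lemma \ref{euler} d)
now gives
\[ \frac{d^n}{42|\chi|} \leq |\PP| \leq \frac{d^{n+c}}{n+1}. \]
This bounds $n$ and hence $|\PP|$, contrary to Lemma \ref{satur} a).
\end{proof}

Lemmas \ref{rigid}, \ref{finite} and \ref{separ} and Theorem \ref{crit} show that
every group in Theorems \ref{mainA} and \ref{mainB} has a tame branching
subgroup. Lemma \ref{exist} and Theorem \ref{lpres} then yield its
$L$-presentation. It remains to compute this presentation.

\section{The algorithm and some applications}
\label{algo}

\subsection{Computing the $L$-presentation}

The input is a finite automaton which generates a contracting self-replicating
group $G$ with a tame branching subgroup. This subgroup is not part of the input.

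\begin{tabbing}
LPr\=esentation( $G$ ) \\
\> Find a generating set $S$ as in Section \ref{prelim}. \\
\> Find a branching system $(\ell, T, \partial, \Sigma)$. \\
\> Compute $R_0$ using Theorem \ref{fibre}. \\
\> Compute $U$ and write down $Q$ and $R_1$. \\
\> Return $\langle S \cup T \mid Q \mid \{\Sigma\} \mid R_0 \cup R_1 \rangle$.
\end{tabbing}

The word problem in an automaton group is solvable. So $S$ and $n_0$ can be found
by enumeration, and the presentations of the groups $\Gamma_\ell$ can be listed.

For the second step we test all candidates in parallel. Conditions b), c), d) and
the second half of a) are witnessed by finitely many equations in finitely
presented groups, so they are semi-decidable. To confirm that $A$ is virtually
nilpotent, we enumerate its subgroups of finite index and search for a proof that
all commutators of some weight in the generators of one of them are trivial. Once
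a) is confirmed, we compute defining relators on $S$ for the image of $F$ in the
polycyclic-by-finite group $A \wr \Sym(X)$, see \cite{BCRS91}. Given d),
condition e) says that these relators are trivial in the quotient of $\Gamma$ by
the normal closure of $\ol{\Sigma(T)}$. This is again semi-decidable. The search
terminates by Lemma \ref{exist}.

For the third step, recall that $\pi_2$ of the presentation of $A$ is the kernel
of the boundary map $({\mathbb Z}A)^T \ra ({\mathbb Z}A)^S$. As $A$ is
polycyclic-by-finite, finitely many generators of this kernel can be computed
\cite{BCM81}. Identity sequences representing them are found by enumeration. So
Theorem \ref{fibre} gives a presentation of the fibre product, and Tietze
transformations rewrite it on the generators $S \cup T$. The fourth step is
Schreier's algorithm.

Theorem \ref{lpres} holds for every branching system, so the output is correct.
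This completes the proofs of Theorems \ref{mainA} and \ref{mainB}. The algorithm
uses exhaustive searches, and we make no claim about its efficiency.

\subsection{Applications}

Combining our algorithm with the nilpotent quotient algorithm of \cite{EH07} and
the coset enumeration of \cite{Har11} gives the following.

\begin{corollary}
Let $G$ be as in Theorem \ref{mainA} or \ref{mainB}. From an automaton generating
$G$ one can compute a polycyclic presentation of $G/\gamma_n(G)$ for every $n$,
and the index of every subgroup of finite index given by generators.
\end{corollary}

Our $L$-presentation of $G$ need not be ascending. In \cite{EH07} the Gupta-Sidki
groups are handled more efficiently through an ascending $L$-presentation of a
normal subgroup. A normal subgroup with such a presentation is available for all
our groups.

\begin{corollary}
Let $G$ be as in Theorem \ref{mainA} or \ref{mainB} and let $K$ be a tame
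branching subgroup. Then $K$ has a finite ascending $L$-presentation, and the
HNN-extension $\langle G, t \mid k^t = k * x_0 \mbox{ for } k \in K \rangle$ is
finitely presented.
\end{corollary}

\begin{proof}
We use the branching system of Lemma \ref{exist}. For $s \in S^{\pm 1}$ choose an
endomorphism $\alpha_s$ of $\langle T \rangle$ which induces conjugation by $s$
on $K$. For a word $w$ let $\alpha_w$ be the corresponding composite. Let $\Phi$
consist of the $\alpha_s$ and the restriction of $\Sigma$; all of them induce
endomorphisms of $K$. Let $R'$ consist of the relators expressing
\[ \alpha_s(\alpha_{s^{-1}}(z)) = z, \qquad
   \Sigma(\alpha_s(z)) = \alpha_{\Sigma(s)}(\Sigma(z))
   \qquad (s \in S^{\pm 1}, \; z \in T), \]
and of the words obtained from $R \subseteq Z$ by replacing each $z^w$ by
$\alpha_w(z)$. Then $\hat{K} = \langle T \mid \emptyset \mid \Phi \mid R' \rangle$
maps onto $K$. The displayed relations show that $F$ acts on $\hat{K}$ and that
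$\Sigma$ induces an endomorphism of the quotient $\hat{K} \rtimes F$ of $E$. The
set $R$ is trivial in this quotient, and hence so is every $V_n$. By Theorem
\ref{lpres} and (\ref{meet}), each word in $T$ which is trivial in $K$ lies in
some $V_n$. Thus $\hat{K} \cong K$.

For the second claim consider the group with generators $S \cup T \cup \{t\}$,
relators $Q \cup R \cup \Sigma(R)$ and relations $z^t = \Sigma(z)$ for $z \in T$.
In this group $D$ and $\Sigma(D)$ are trivial. As $Z = \langle T \rangle D$, the
relation $y^t = \Sigma(y)$ holds for all $y \in Z$. So all $\Sigma^j(R)$ are
trivial, and by Theorem \ref{lpres} this group is the HNN-extension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar03}
L. Bartholdi. Endomorphic presentations of branch groups.
{\em J. Algebra} 268 (2003), 419--443.

\bibitem{BD18}
L. Bartholdi and D. Dudko. Algorithmic aspects of branched coverings IV/V.
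Expanding maps. {\em Trans. Amer. Math. Soc.} 370 (2018), 7679--7714.

\bibitem{BGN03}
L. Bartholdi, R. Grigorchuk and V. Nekrashevych. From fractal groups to fractal
sets. In {\em Fractals in Graz 2001}, Birkh\"auser, 2003, 25--118.

\bibitem{BN08}
L. Bartholdi and V. Nekrashevych. Iterated monodromy groups of quadratic
polynomials, I. {\em Groups Geom. Dyn.} 2 (2008), 309--336.

\bibitem{BCM81}
G. Baumslag, F. B. Cannonito and C. F. Miller III. Computable algebra and group
embeddings. {\em J. Algebra} 69 (1981), 186--212.

\bibitem{BCRS91}
G. Baumslag, F. B. Cannonito, D. J. S. Robinson and D. Segal. The algorithmic
theory of polycyclic-by-finite groups. {\em J. Algebra} 142 (1991), 118--149.

\bibitem{BHMS13}
M. R. Bridson, J. Howie, C. F. Miller III and H. Short. On the finite
presentation of subdirect products and the nature of residually free groups.
{\em Amer. J. Math.} 135 (2013), 891--933.

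\bibitem{BM09}
M. R. Bridson and C. F. Miller III. Structure and finiteness properties of
subdirect products of groups. {\em Proc. London Math. Soc.} 98 (2009), 631--651.

\bibitem{EH07}
B. Eick and R. Hartung, with an appendix by L. Bartholdi. A nilpotent quotient
algorithm for $L$-presented groups. arXiv:0706.3131, 2007.

\bibitem{Har11}
R. Hartung. Coset enumeration for certain infinitely presented groups.
{\em Internat. J. Algebra Comput.} 21 (2011), 1369--1380.

\bibitem{HM18}
M. Hlushchanka and D. Meyer. Exponential growth of some iterated monodromy
groups. {\em Proc. London Math. Soc.} 116 (2018), 1489--1518.

\bibitem{Lys85}
I. G. Lysenok. A system of defining relations for a Grigorchuk group.
{\em Mat. Zametki} 38 (1985), 503--516.

\bibitem{Nek05}
V. Nekrashevych. {\em Self-similar groups}. Math. Surveys Monogr. 117,
Amer. Math. Soc., 2005.

\bibitem{Nek10}
V. Nekrashevych. Free subgroups in groups acting on rooted trees.
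{\em Groups Geom. Dyn.} 4 (2010), 847--862.

\bibitem{Pak18}
F. Pakovich. On algebraic curves $A(x)-B(y)=0$ of genus zero.
{\em Math. Z.} 288 (2018), 299--310.

\end{thebibliography}

\end{document}
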